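\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}

\title[Universality on sparse progressions]{Discrete universality of zeta-functions on sparse arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, Hurwitz zeta-function, universality, arithmetic progressions, determinant method}

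\begin{document}

\begin{abstract}
By work of Sourmelidis and Andersson, continuous universality is equivalent to discrete universality on an arithmetic progression with fixed step. We show that for the Riemann zeta-function, and for Hurwitz zeta-functions with rational parameter, the step may grow like a power of the height. Every progression in $[0,T]$ with step at least $1$ and at least $T^{5/9}$ terms contains a positive proportion of shifts that approximate a given admissible function in the strip $1/2<\sigma<1$. In particular, Reich's theorem for the shifts $hn$, $n\le N$, holds uniformly for $1\le h\le N^{4/5}$. In a narrower strip, $T^\delta$ terms suffice for any $\delta>0$. The results are unconditional and no step is excluded.
\end{abstract}
\maketitle

\section{Introduction and Main results}
\subsection{Introduction}
For $s=\sigma+it$ with $\sigma>1$, and for $0<\alpha\le1$, the Riemann and the Hurwitz zeta-functions are
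\[
\zeta(s):=\sum_{n\ge1}\frac1{n^s},\qquad \zeta(s;\alpha):=\sum_{n\ge0}\frac1{(n+\alpha)^s}.
\]
Both continue analytically to the strip $\cD:=\{s\in\C:1/2<\sigma<1\}$, where their vertical shifts approximate a large class of functions.

\begin{Remark*}
We keep the terminology of \cite{Sou}. A tuple $(K,f,\varepsilon)$ is {\it admissible} if $\varepsilon>0$, the set $K\subseteq\cD$ is compact and has connected complement, and $f$ is continuous on $K$ and analytic inside $K$. We write $(K,f,\varepsilon)^*$ if moreover $f$ has no zero on $K$.
\end{Remark*}

Voronin's theorem \cite{Vor}, as extended by Gonek \cite{Gon} and Bagchi \cite{Bag}, is the {\it continuous universality} of $\zeta(s)$:

{\it For every admissible $(K,f,\varepsilon)^*$, the numbers $\tau\ge0$ with
\begin{equation}\label{approx}
\max_{s\in K}|\zeta(s+i\tau)-f(s)|<\varepsilon
\end{equation}
form a set of positive lower density.}

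For rational $\alpha\ne1/2,1$ the same is true of $\zeta(s;\alpha)$, even if $f$ has zeros. This is called {\it strong universality}. Reich \cite{Rei} proved the {\it $h$-discrete universality} of $\zeta(s)$:

{\it For every fixed $h>0$, the integers $n\ge1$ for which $\tau=hn$ satisfies \eqref{approx} form a set of positive lower density.}

Sourmelidis \cite{Sou} used linear dynamics to deduce $h$-discrete from continuous universality. For $\zeta(s)$ he needed the Riemann hypothesis. Andersson \cite{And} removed this hypothesis and showed that the two properties are equivalent for arbitrary functions. His argument moves a good shift by a bounded amount onto the progression, so it requires a bounded step.

Less is known when only $T^\delta$ shifts in $[0,T]$ are available, with $\delta<1$. A continuous mean value theorem does not rule out that they all lie where $\zeta(s)$ is large. For example, Dundulis, Garunk\v{s}tis, Laurin\v{c}ikas and \v{S}im\.{e}nas \cite{DGLS} obtain universality along the squares of the Gram points in the strip $7/8<\sigma<1$, and in all of $\cD$ under the Lindel\"of hypothesis. A progression with a large step raises a second problem: many of the numbers $p^{ih}$ might be so close to $1$ that the corresponding Euler factors hardly vary along it.

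\subsection{Main results}
Let $0<\delta<1$. We call a progression
\[
\cA=\{t_0+hn:1\le n\le N\}\subseteq[0,T],\qquad h>0,
\]
{\it $(T,\delta)$-long} if $N\min(1,h)\ge T^\delta$. For $h\ge1$ this just says that $\cA$ has at least $T^\delta$ terms.

\begin{Theorem}\label{ThmRiem}
For every admissible $(K,f,\varepsilon)^*$ there are $c>0$ and $T_0$ such that, for all $T\ge T_0$, every $(T,5/9)$-long progression $\cA$ satisfies
\[
\#\Big\{\tau\in\cA:\max_{s\in K}|\zeta(s+i\tau)-f(s)|<\varepsilon\Big\}\ge c\,\#\cA.
\]
In particular,
\[
\liminf_{N\to\infty}\ \inf_{1\le h\le N^{4/5}}\frac1N\#\Big\{n\le N:\max_{s\in K}|\zeta(s+ihn)-f(s)|<\varepsilon\Big\}>0.
\]
\end{Theorem}

\begin{Theorem}\label{ThmHurw}
Let $\alpha\ne1/2,1$ be rational. Then Theorem \ref{ThmRiem} holds for $\zeta(s;\alpha)$ and every admissible $(K,f,\varepsilon)$.
\end{Theorem}

Fixing $h$ gives $h$-discrete universality. Taking $h=1$ and integrating over $t_0$ gives back continuous universality. Sparser progressions can be treated in a part of the strip. Put
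\[
\sigma(\delta):=\begin{cases}1/2,&5/9\le\delta<1,\\ 9(1-\delta)/8,&1/2\le\delta\le5/9,\\ 1-\delta/4,&0<\delta<1/2,\end{cases}
\qquad \cD_\delta:=\{s:\sigma(\delta)<\sigma<1\}.
\]

\begin{Theorem}\label{ThmAll}
Let $0<\delta<1$. If $K\subseteq\cD_\delta$, then the lower bound $c\,\#\cA$ of Theorems \ref{ThmRiem} and \ref{ThmHurw} holds for all $(T,\delta)$-long progressions with $T$ large.
\end{Theorem}

Thus $T^{1/2}$ terms suffice in $9/16<\sigma<1$. The analytic input is a mean value theorem.

\begin{Theorem}\label{ThmMean}
Let $\sigma(\delta)<\sigma<1$ and let $\psi$ be a Dirichlet character. For all $T\ge2$, all $(T,\delta)$-long progressions $\cA$ and all real $u$,
\[
\sum_{\tau\in\cA}|L(\sigma+iu+i\tau,\psi)|^2\ll_{\delta,\sigma,\psi}(1+|u|)^2\,\#\cA.
\]
\end{Theorem}

For fixed $h$, mean values are known even on the critical line; see Li and Radziwi\l\l{} \cite{LR}. For growing $h$, Heath-Brown's estimate for double zeta sums \cite{HB79} gives the bound for all $\sigma>1/2$ when there are $T^{2/3}$ terms, but with an extra factor $T^\epsilon$. A positive proportion statement cannot absorb such a factor.

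Both problems mentioned above concern the rationals $r$ for which $r^{ih}=1+O(1/N)$. We show first that there are few such $r$ of each height. We show next that those which persist as $T\to\infty$ involve only finitely many primes. The discrete theorems then follow from the continuous one.

\subsection{Structure and notations}
Section \ref{SecCount} counts these rationals, and Section \ref{SecLog} contains the result on logarithms that bounds the set of primes. The theorems are proved in Section \ref{SecProofs}. Section \ref{SecMulti} gives the joint version and says what remains open.

We write $\hbar:=h/(2\pi)$, and $\|x\|$ for the distance from $x$ to $\Z$. If $r=m/n>0$ is in lowest terms, then $\den(r):=n$ and $\hgt(r):=\max(m,n)$. The space of analytic functions on $\cD$, with locally uniform convergence, is $H(\cD)$. We use $\lcm(1,\dots,J)\le3^J$ without comment.

\section{Rational points near the exponential curve}\label{SecCount}
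Fix $0<\theta<1$, let $W$ be large and let $0<\hbar\le W^\theta$. Let $\cR(M)$ be the set of rationals $r\in[1/2,2]$ with $\hgt(r)\le M$ such that
\[
|\log r-k/\hbar|\le1/W\quad\text{for some }k\in\Z.
\]
We fix one such $k$ for each $r$ and call $(k,r)$ a {\it point}. It lies {\it over} an interval $I\subseteq[-1,1]$ if $\log r\in I$. If $M\le W^{4/9}$, different points have different $k$, because the numbers $\log r$ are $1/(2M^2)$-separated. We put $\ell:=\log W$ and $\mu:=\log M$.

We use the approximate determinant method of Heath-Brown \cite{HB12}; see also Reuss \cite{Reu}. For small $M$ there are too few points to fill a determinant. We then use derivatives and an extra variable, as in Baker's method and in Laurent's interpolation determinants \cite{Lau}. For large $M$ the difficulty lies in the points on the auxiliary curves, and we bring in the $p$-adic method of \cite{HB02}.

\begin{Lemma}\label{LemDet}
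Let $1<E\le W$. Let $\Delta$ be an $L\times L$ determinant with entries
\[
\sum_{p,q\ge0}\ \sum_{0\le g<G}\phi_i(p,q,g)\,c_j(p,q,g),
\]
where $G\ge1$ is an integer, $|\phi_i(p,q,g)|\le E^{-p}W^{-q}$ and $\sum_{p,q,g}|c_j(p,q,g)|\le B$. Then
\[
\frac1L\log|\Delta|\le\log(LB)+2\ell-\frac23\sqrt{\frac{2L\ell\log E}{G}}.
\]
\end{Lemma}
\begin{proof}
Expand $\Delta$ multilinearly in its columns. Only choices of $L$ distinct triples $(p,q,g)$ contribute. Hence $|\Delta|\le L!B^Le^{-S}$, where $S$ is the least sum of the weights $p\log E+q\ell$ of $L$ distinct triples. At most $G(x+2\ell)^2/(2\ell\log E)$ triples have weight $\le x$. So the $j$-th smallest weight is at least $\sqrt{2j\ell\log E/G}-2\ell$, and we sum over $j\le L$.
\end{proof}

The next lemma is a simple zero estimate of Shidlovsky's type.

\begin{Lemma}\label{LemShid}
Let $0\ne P\in\C[w,x,y]$ have degrees less than $D,a,b$ in $w,x,y$, and let $J\ge n:=aD$. Suppose that
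\[
P(\log(1+\xi),k_\nu,r_\nu(1+\xi))=O(\xi^J)\quad(\xi\to0),\qquad 1\le\nu\le R,
\]
where the $k_\nu$ are distinct and the $r_\nu$ are distinct and non-zero. Then $(R-a)(J-n)\le nb$.
\end{Lemma}
\begin{proof}
Let $\partial:=\partial/\partial w+y\,\partial/\partial y$. The $\C(y)$-span $V$ of all $\partial^jP$ is stable under $\partial$ and has a basis $P,\dots,\partial^{\rho-1}P$ with $\rho\le n$. Choose $0\ne Q\in V$ whose lexicographically leading monomial in $w,x$ is as small as possible and has coefficient $1$. Then $\partial Q$ involves only smaller monomials, so $\partial Q=0$. Thus $Q(z,x,e^z)$ does not depend on $z$. Since $z$ and $e^z$ are algebraically independent, $Q\in\C[x]$.

By Cramer's rule, $d(y)Q(x)=\sum_{j<\rho}c_j(y)\partial^jP$ with polynomials $c_j$ and $d$. Here $d$ is a non-zero $\rho\times\rho$ minor of the coefficient matrix of the basis, so $\deg d\le nb$. Under the substitution in the lemma, $\partial$ becomes $(1+\xi)\,d/d\xi$. Hence $d$ has a zero of order at least $J-n$ at $r_\nu$ whenever $Q(k_\nu)\ne0$. This happens for at least $R-a$ indices.
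\end{proof}

\begin{Lemma}\label{LemSmall}
Let $0<\kappa\le2$. There are $\eta,M_0>0$, depending only on $\theta$ and $\kappa$, such that for $M_0\le M\le W^\eta$ and every interval $I$ of length $M^{-\kappa}$:
\begin{enumerate}
\item if $\kappa>9\theta/4$, there are $O(1)$ points over $I$;
\item if $\kappa>\theta$ and $1\le m'\le M$ is an integer, there are $O(1)$ points over $I$ with $m'r\in\Z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $a$ be a large integer, and put $b:=\lceil a\theta\ell/(2\mu)\rceil$ and $J:=\lceil b/a\rceil$. Choose $M_0$ and $\eta\le4/9$ so that $\mu\ge a^2$ and $b\ge2a^4$. The constants in the terms $O(\ell)$ below do not depend on $a$.

Consider the monomials $w^ix^jy^l$ with $i<a^2$ and
\[
j<a,\ l<b\quad\text{in case (1)},\qquad \frac ja+\frac l{2b}<1\quad\text{in case (2)}.
\]
Their number $L$ satisfies $a^3b\le L\le2a^3b$. To each point $(k,r)$ under consideration and each $0\le\nu<J$ we attach the functional
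\[
P\longmapsto\text{coefficient of $\xi^\nu$ in }P(\log(1+\xi),k/\hbar,r(1+\xi)).
\]
Suppose that there are more than $5a^4$ points. By Lemma \ref{LemShid}, no non-zero combination of the monomials is annihilated by all functionals. So $L$ of the functionals (rows), applied to the monomials (columns), give a determinant $\Delta\ne0$.

In case (1), an entry becomes an integer after multiplication by
$\hbar^j\den(r)^b\lcm(1,\dots,J)^{a^2}$.
In case (2) we may replace $\den(r)^b$ by $m'^l$. Each of these factors depends only on the row or only on the column. We have $Ja^2=O(\ell)$ and $b\mu=a\theta\ell/2+O(\ell)$. Averaging the exponents over the rectangle, respectively the triangle, gives
\begin{equation}\label{lower}
\frac1L\log|\Delta|\ge\begin{cases}-a\theta\ell-O(\ell)&\text{in case (1)},\\ -\frac23a\theta\ell-O(\ell)&\text{in case (2)}.\end{cases}
\end{equation}

For the upper bound fix $z_0\in I$, and write
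\[
\log r=z_0+u,\qquad k/\hbar=z_0+u+v,\qquad z=u+\log(1+\xi),
\]
so that $|u|\le M^{-\kappa}$ and $|v|\le1/W$. After our substitution, $w^ix^jy^l$ becomes
\[
(z-u)^i(z_0+u+v)^je^{l(z_0+z)}=\sum_{p,q\ge0}\ \sum_{g<a^2+a}c(p,q,g)z^pv^qu^g,
\]
where $\sum|c(p,q,g)|\le2^{a^2}3^ae^{4b}$. By Cauchy's estimate on $|\xi|=M^{-\kappa}$, the coefficient of $\xi^\nu$ in $z^pv^qu^g$ is at most $M^{\kappa J}(M^\kappa/3)^{-p}W^{-q}$. So Lemma \ref{LemDet} applies with $E=M^\kappa/3$, $G=a^2+a$ and $\log(LB)=O(\ell)$. It gives
\[
\frac1L\log|\Delta|\le-\frac23a\ell\sqrt{\kappa\theta}+O(\ell).
\]
For large $a$ this contradicts \eqref{lower} in both cases.
\end{proof}

\begin{Lemma}\label{LemLarge}
Let $4/9\le\theta\le1/2$, $9\theta/4<\kappa\le2$ and $0<\epsilon<1/10$. For $M\le W^{4/9}$ we have $\#\cR(M)\ll W^{5\epsilon}M^\kappa$.
\end{Lemma}
\begin{proof}
We may assume that $M\ge W^\epsilon$. All constants may depend on $\theta,\kappa,\epsilon$. Fix an even integer $a$ with $a(\frac23\sqrt{\kappa\theta}-\theta)\ge6$.

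Let $1\le Z\le MW^{-\epsilon}$, $b:=\lceil a\theta\ell/(2\log(M/Z))\rceil=O(1)$ and $L:=ab$. To $L$ points $(k_\nu,r_\nu)$ over an interval of length at most $(Z/M)^\kappa$ we attach the integer
\begin{equation}\label{intdet}
\Delta:=\det\big(\den(r_\nu)^b\,k_\nu^jr_\nu^l\big)_{\nu\le L;\ j<a,\ l<b}.
\end{equation}
As before, $(k/\hbar)^jr^l=(z_0+u+v)^je^{l(z_0+u)}$. Lemma \ref{LemDet}, with $G=1$ and $E=(M/Z)^\kappa$, yields
\begin{equation}\label{upper}
\frac1L\log|\Delta|\le\frac12a\theta\ell+b\mu+3\ell-\frac23a\ell\sqrt{\kappa\theta}\le b\log Z-2\ell.
\end{equation}

\emph{Step 1: auxiliary curves.} We use the half-open dyadic subintervals of $[-1,1)$, and call those with length in $(M^{-\kappa}/2,M^{-\kappa}]$ {\it cells}. For $Z=1$, \eqref{upper} forces $\Delta=0$. Hence the points over a cell are zeros of a non-zero polynomial in $\Z[x,y]$ of bounded degree. By Cramer's rule its coefficients can be taken of size $W^{O(1)}$. The same then holds for its primitive irreducible factors, which we call {\it curves} and consider up to sign. The points over each cell lie on $O(1)$ curves.

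\emph{Step 2: a curve $F$ with $\deg_xF\le1$ has $O(W^\epsilon)$ points over a cell $I$.} If $F$ involves only one variable, it has $O(1)$ points. Otherwise, writing $r=m/n$ in lowest terms, its equation is $Q(m,n)k=P(m,n)$, with coprime integral forms $P,Q$ of degree $d\ge1$. Then $Q(m,n)$ divides the resultant of $P$ and $Q$, a non-zero integer of size $W^{O(1)}$.

Suppose that $Q$ has two non-proportional linear factors. After scaling, their values at $(m,n)$ are integers of a number field of bounded degree. These values have conjugates of size $W^{O(1)}$, and they divide a fixed non-zero integer of size $W^{O(1)}$. That integer has $W^{o(1)}$ ideal divisors. Each has $\ell^{O(1)}$ such generators, since the logarithmic unit lattices are uniformly discrete in bounded degree. The two values determine $(m,n)$, so the claim follows.

Otherwise $Q$ is a constant times a power of an integral linear form. Then $(m,n)$ lies on one of $W^{o(1)}$ lines, which avoid the origin and on which $Q$ is constant. Parametrize the integer points of such a line by $z\in\Z$. Then $k=f(z)$, where $f$ is a polynomial of degree exactly $d$, because $P$ and $Q$ are coprime. For each prime $p$, the set $\{z\in\Z_p:f(z)\in\Z_p\}$ is a union of at most $d$ discs, one for each root of $f$. Hence the integers $z$ with $f(z)\in\Z$ form $W^{o(1)}$ residue classes.

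Put $g(z):=\hbar\log(m(z)/n(z))$. Then $g'-f'$ is a non-zero rational function of bounded degree. So the real $z$ with
\[
1\le m(z),n(z)\le M,\qquad g(z)/\hbar\in I,\qquad|g(z)-f(z)|\le\hbar/W
\]
form $O(1)$ intervals. It remains to show that one residue class has $O(1)$ members in one such interval. Reparametrize them as $z=1,\dots,S$, and suppose that $S$ is large.

Write $m(z)=m_0+m_1z$ and $n(z)=n_0+n_1z$, and put $A:=m_1/m(z)$ and $B:=n_1/n(z)$. On the middle third of $[1,S]$, the functions $m(z)$, $n(z)$ and
\[
g'/\hbar=A-B=\frac{m_1n_0-m_0n_1}{m(z)n(z)}
\]
vary by bounded factors. Since $|I|\le1/M$, we have $|A-B|\ll1/(MS)$ there, whereas $\max(|A|,|B|)\ge1/M$. Thus $A/B\in[1/2,2]$, and for $1\le j\le d+1$
\[
|g^{(j)}|=\hbar(j-1)!\,|A^j-B^j|\asymp\hbar|A-B||A|^{j-1}.
\]
It follows that $|g^{(d+1)}(z')|\gg|g^{(d)}(z)|/M$ for all $z,z'$ in the middle third. The $d$-th finite difference of $f$ is a non-zero integer, and the next one vanishes. So there are such $z,z'$ with $|g^{(d)}(z)|\ge1/2$ and $|g^{(d+1)}(z')|\ll\hbar/W\le W^{-1/2}$. This contradicts $M\le W^{4/9}$.

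\emph{Step 3: curves with $\deg_xF\ge2$.} Let $W^\epsilon\le Z\le W$ and take any set of at least $W^\epsilon Z$ points on $F$. All but $O(1)$ of them have $F_x(k,r)\ne0$. For each of these, only $O(1)$ primes $p\ge Z$ divide $\den(r)$ or the numerator of $F_x(k,r)$. So there is a prime $p\in[Z,2Z]$ which divides neither, for at least half of the points. These points fall into $O(p)$ classes modulo $p$. We obtain a {\it cluster} of $\gg W^\epsilon$ congruent points.

By Hensel's lemma, on a cluster $k$ is a power series in $r-r_0\in p\Z_p$ with coefficients in $\Z_p$, where $(k_0,r_0)$ is one of its points. Therefore an $n\times n$ minor of a matrix as in \eqref{intdet}, with rows from one cluster, is divisible by $p^{0+1+\dots+(n-1)}$. Also, by B\'ezout's theorem, a rational polynomial of bounded degree that vanishes on a cluster is divisible by $F$. We draw two conclusions.

(a) {\it $F$ has fewer than $W^{2\epsilon}M$ points.} Otherwise take a cluster with $Z=MW^\epsilon$. For any fixed $b$, the monomials $x^jy^l$ with $j<2$ and $l<b$ are linearly independent on it. We get a non-zero integer determinant $\Delta$ of order $2b$ with $Z^{b-1/2}\le|\Delta|^{1/(2b)}\ll WM^b$. This is false for $b>3/\epsilon$.

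(b) {\it If $W^\epsilon\le Z\le MW^{-\epsilon}$ and $|I|\le(Z/M)^\kappa$, then fewer than $a/2$ curves with $\deg_xF\ge2$ have $W^\epsilon Z$ or more points over $I$.} Otherwise take a cluster over $I$ on each of $a/2$ such curves. Their product has degree at least $a$ in $x$. So some determinant \eqref{intdet}, with $n_i$ rows from the $i$-th cluster, is non-zero. Since $\sum n_i=L$, we have $\sum n_i^2\ge2bL$. Laplace expansion along the clusters gives
\[
|\Delta|\ge Z^{\sum n_i(n_i-1)/2}\ge Z^{L(b-1/2)},
\]
contrary to \eqref{upper}.

\emph{Step 4: summation.} For a dyadic interval $I$ at least as long as a cell, put $Z(I):=2W^\epsilon M^\kappa|I|\ge W^\epsilon$. Call $(F,I)$ {\it heavy} if $\deg_xF\ge2$ and $F$ has at least $W^{3\epsilon}Z(I)$ points over $I$. By (a), this forces $Z(I)\le MW^{-\epsilon}$, and in particular $I\ne[-1,1)$. Since $\kappa>1$, we have $|I|\le(Z(I)/M)^\kappa$. So, by (b), each $I$ belongs to $O(1)$ heavy pairs.

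A point that belongs to a heavy pair belongs to one, $(F,I)$, such that $F$ is not heavy on the parent of $I$. Such a pair has $O(W^{4\epsilon}M^\kappa|I|)$ points. Summing over all $I$ gives $O(W^{4\epsilon}M^\kappa\ell)$ points. By Steps 1 and 2, each of the $O(M^\kappa)$ cells carries $O(W^{4\epsilon})$ further points.
\end{proof}

We now return to progressions.

\begin{Proposition}\label{PropPairs}
Let $\cA$ be $(T,\delta)$-long and let $\kappa>2\sigma(\delta)$. For $1\le M\ll T^{1/2}$,
\[
\#\{(m,m'):M/2<m,m'\le M,\ \|\hbar\log(m/m')\|\le1/N\}\ll M^\kappa.
\]
\end{Proposition}
\begin{proof}
We may assume that $T$ is large, $\kappa\le2$ and $\delta\le5/9$. Put $W:=\hbar N$ and $\theta:=1-\delta$. Then $T^\delta\ll W\le T\le N^{1/\delta}$, so $\hbar\le W^\theta$. The quotients $m/m'$ in question lie in $\cR(M)$.

Let $\delta\ge1/2$, so that $\kappa>9\theta/4\ge1$. There are $O(1+\hbar)$ values of $k$, so
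\[
\#\cR(M)\ll(1+\hbar)(1+M^2/W)\ll\hbar+M.
\]
This is $O(M^\kappa)$ if $M\ge W^{4/9}$. The bound $\#\cR(M)\ll M^\kappa$ also holds for $M\le W^\eta$, by Lemma \ref{LemSmall}(1). In the remaining range it follows from Lemma \ref{LemLarge}, applied with a slightly smaller $\kappa$ and a small $\epsilon$. Each $r$ equals $m/m'$ in at most $M/\hgt(r)$ ways. Summation over dyadic ranges of $\hgt(r)$ completes this case.

Let $\delta<1/2$. Fix $m'$ and let $B$ be the number of corresponding $m$. It suffices to show that $B\ll M^{1-\delta/2+\epsilon}$ for each $\epsilon>0$. For $M\le W^\eta$ this follows from Lemma \ref{LemSmall}(2), as $1-\delta/2>\theta$. For $M>W$ we have $B\ll(1+\hbar)M/W\ll MT^{-\delta}\ll M^{1-2\delta}$.

Otherwise $M^{j-1}\le W<M^j$ for a bounded integer $j\ge2$. By the divisor bound, the products of $j$ of our integers take $\gg B^jM^{-\epsilon}$ values. These values are $\asymp M^j$, and their logarithms are within $j/W$ of $j\log m'+\hbar^{-1}\Z$. Hence $B^jM^{-\epsilon}\ll(1+\hbar)M^j/W\ll M^{j-\delta(j-1)}$, which is enough.
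\end{proof}

\section{Simultaneous approximation of logarithms}\label{SecLog}
\begin{Proposition}\label{PropLog}
For every $0<\lambda<1$ there is an integer $R$ with the following property. If $r_1,\dots,r_R$ are multiplicatively independent positive rationals, then only finitely many integers $q\ge1$ satisfy $\max_{l\le R}\|q\log r_l\|\le q^{-\lambda}$.
\end{Proposition}

What matters is that $R$ does not depend on the $r_l$. The idea of using many approximations with widely separated weights, together with truncated logarithms, comes from OpenAI's proof that $\pi$ has irrationality exponent $2$ \cite{OAI}. Much sharper results on logarithms have been obtained from it \cite{LJZ,Chu}, and we claim no novelty for the proposition. Since we can afford large losses, a short proof with an auxiliary polynomial is possible, and we include it.

On $\C^*\times\C^m$, with coordinates $X_0=Y,X_1,\dots,X_m$, consider the commuting derivations
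\[
\partial_0:=Y\frac{\partial}{\partial Y}+\sum_{i=1}^m\frac{\partial}{\partial X_i},\qquad\partial_i:=\frac{\partial}{\partial X_i}\quad(1\le i\le m).
\]

\begin{Lemma}\label{LemZero}
Let $n:=m+1$, $0<\eta<1$, $C:=(2e/\eta)^n$ and $U>0$. Let $v_i,w_i$ be positive integers with $v_0\le w_0$ and $v_i=w_i>Cv_{i-1}$ for $1\le i\le m$. Let $P\ne0$ be a polynomial of degree at most $2U$ when $X_i$ has weight $w_i$. Suppose that all $\partial^\beta P$ with $v\cdot\beta\le\eta U$ vanish on a set $\Sigma\subseteq\C^*\times\C^m$ whose points have distinct $Y$-coordinates. Then $\#\Sigma\le(4e/\eta)^n$.
\end{Lemma}
\begin{proof}
Let $\mathcal L_k$ be the span of the $\partial^\beta P$ with $v\cdot\beta\le k\eta U/n$, and let $V_k$ be its zero set in $\C^*\times\C^m$. Choose successively $P_k\in\mathcal L_k$, $0\le k<n$, not vanishing identically on any component of $\{P_0=\dots=P_{k-1}=0\}$ that is not contained in $V_k$.

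For $\gamma\in\Sigma$ let $c$ be the least index such that $V_c$ has a component $Z\ni\gamma$ of codimension at most $c$. Then $1\le c\le n$. By induction on $k\le c$, all components of $\{P_0=\dots=P_{k-1}=0\}$ through $\gamma$ have codimension $k$. So $Z$ has codimension $c$ and is a component of $\{P_0=\dots=P_{c-1}=0\}$. Let $e(Z)$ be its multiplicity. It equals the local intersection number of $P_0,\dots,P_{c-1}$ on any $c$-dimensional manifold transversal to $Z$ at a general point.

Let $A,B\subseteq\{0,\dots,m\}$ be such that $(\partial/\partial X_a)_{a\in A}$ and $(\partial_b)_{b\in B}$ are bases of the normal space of $Z$ at a general point. We claim that
\begin{equation}\label{mult}
\frac{c!\,(\eta U/n)^c}{\prod_{b\in B}v_b}\le e(Z),\qquad\sum_{Z}e(Z)\le\frac{(2U)^c}{\prod_{a\in A}w_a},
\end{equation}
where the sum runs over distinct $Z$ admitting the same $A$.

For the first bound, restrict to the manifold swept out by the flows of the $\partial_b$, $b\in B$, with flow times $z_b$. There $P_k$ has $v$-weighted order at least $(c-k)\eta U/n$. The substitution $z_b\mapsto z_b^{v_b}$ multiplies the intersection number by $\prod v_b$, and afterwards this number is at least the product of the orders. For the second bound, fix the coordinates outside $A$ at general values, substitute $X_a\mapsto X_a^{w_a}$, and apply B\'ezout's inequality to the isolated zeros. See \cite[\S\S12.3--12.4]{Ful} for these two classical inequalities. As $n^c/c!\le e^n$, we obtain from \eqref{mult}
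\begin{equation}\label{weights}
\prod_{a\in A}w_a\le C\prod_{b\in B}v_b.
\end{equation}

Suppose that $Y$ is not constant on $Z$. Then $\partial_1,\dots,\partial_m$ span the normal space, and we choose $A\subseteq\{1,\dots,m\}$ with $\prod w_a$ maximal. If some $\partial_b$ with $b\notin A$ were not tangent to $Z$, we could exchange it for some $\partial_a$ with $a\in A$. The case $b>a$ contradicts maximality, and the case $b<a$ contradicts \eqref{weights}. So the $\partial_b$ with $b\notin A$, which include $\partial_0$, span the tangent space. Hence $dX_a=dY/Y$ on $Z$ for $a\in A$. The projection of $Z$ to the $(X_a,Y)$-plane then lies on an algebraic curve along which $X_a-\log Y$ is locally constant. This is impossible.

Thus $Y$ is constant on each $Z$, and different $\gamma$ give different $Z$. Moreover, $0\in A$ and we may take $B=A$. By \eqref{mult}, each of the at most $2^n$ sets $A$ occurs for at most $Cv_0/w_0\le C$ points.
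\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLog}]
Put $\eta:=\lambda/100$, $A:=1-\eta$ and $v_0:=\lceil2/\eta\rceil$, and fix $R$ with $A^{-R/2}>4e/\eta$. Suppose that for some $r_1,\dots,r_R$ there are infinitely many solutions $q$. Put
\[
J:=\lfloor A^{-m/2}\rfloor,\qquad w_0:=\lceil A^{-2m/3}\rceil,\qquad\rho:=1+J\sum_l\log\hgt(r_l),
\]
and fix $m$ so large that
\begin{equation}\label{param}
v_0\le w_0,\qquad6\rho\le\eta w_0,\qquad21A^mw_0<\eta,\qquad J^R>(4e/\eta)^{m+1}.
\end{equation}
Next fix solutions $q_1,\dots,q_m$, with $q_1$ large, such that the weights $v_i=w_i:=\lceil\log q_i\rceil$ grow as in Lemma \ref{LemZero}. Write $w:=(w_1,\dots,w_m)$, let $p_{il}$ be the integer nearest to $q_i\log r_l$, and put
\[
Q_i:=q_i\lcm(1,\dots,\lfloor w_i/v_0\rfloor)\le e^{(1+\eta)w_i}.
\]
Finally let $U\to\infty$.

Consider the polynomials
\[
P=\sum_{w\cdot\alpha\le U}\ \sum_{0\le j\le U/w_0}c_{\alpha j}Y^j\prod_{i=1}^m(Q_iX_i)^{\alpha_i},\qquad c_{\alpha j}\in\Z,\quad|c_{\alpha j}|\le e^{\eta U}.
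\]
Substituting $Y=e^z$ and $X_i=z+u_i$, we write $P=\sum_\alpha F_\alpha(z)u^\alpha$. For $|z|\le3\rho$ we have
\begin{equation}\label{Fbig}
\sum_\alpha|F_\alpha(z)|\le U^{O(1)}e^{(1+2\eta)U}(1+3\rho)^{U/w_1}e^{3\rho U/w_0}\le e^{(1+3\eta)U}.
\end{equation}
So the $\nu$-th Taylor coefficient of $F_\alpha(\rho z)$, which is real, is at most $3^{-\nu}e^{2U}$ in modulus.

Put $V:=U^m/(m!\,w_1\cdots w_m)$. The vector of these coefficients with $w\cdot\alpha\le AU$ and $\nu<4U$ lies in one of at most $\exp((20+o(1))A^mU^2V)$ boxes of side $e^{-2U}$. There are $\exp((\eta+o(1))U^2V/w_0)$ polynomials with all $c_{\alpha j}\ge0$. By \eqref{param}, two of them share a box. Their difference $P\ne0$ satisfies \eqref{Fbig} and
\begin{equation}\label{Fsmall}
|F_\alpha(z)|\le e^{-U}\qquad(|z|\le\rho,\ w\cdot\alpha\le AU).
\end{equation}

Let $\Sigma$ consist of the $J^R$ points $(y,x_1,\dots,x_m)$ given by
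\[
y=\prod_lr_l^{j_l},\qquad x_i=\frac1{q_i}\sum_lj_lp_{il},\qquad0\le j_l<J.
\]
Their $Y$-coordinates are distinct, and $|x_i-\log y|\le RJq_i^{-1-\lambda}\le\epsilon_i:=\frac12e^{-(1+\lambda/2)w_i}$. At such a point put
\[
G(\xi,u):=P\big(y(1+\xi),\,(x_i+\log(1+\xi)+u_i)_{i\le m}\big).
\]
For $|\xi|\le1/2$ and $|u_i|\le\epsilon_i$, the bounds \eqref{Fbig} and \eqref{Fsmall} give
\[
|G|\le U^{O(1)}e^{-U}+e^{(1+3\eta)U-(1+\lambda/2)AU}\le e^{-\lambda U/3}.
\]
Give $\xi$ the weight $v_0$ and $u_i$ the weight $w_i$. By Cauchy's estimate, all coefficients of $G$ of weight at most $\eta U$ are bounded by $e^{-\lambda U/3+2\eta U}<e^{-\eta U}$.

Now truncate $\log(1+\xi)$ in the $i$-th argument after degree $\lfloor w_i/v_0\rfloor$. This changes $u_i$ by terms of weight greater than $w_i$, so it does not change the non-zero terms of $G$ of least weight. After truncation, $Q_i$ times the $i$-th argument has integer coefficients. Hence those terms have rational coefficients with denominator at most $\den(y)^{U/w_0}\le e^{\eta U}$. Their weight must therefore exceed $\eta U$.

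This says that $\partial^\beta P$ vanishes on $\Sigma$ whenever $v\cdot\beta\le\eta U$. Lemma \ref{LemZero} now contradicts the last inequality in \eqref{param}.
\end{proof}

\section{Proofs of the main results}\label{SecProofs}
\begin{proof}[Proof of Theorem \ref{ThmMean}]
Fix $\kappa$ with $2\sigma(\delta)<\kappa<2\sigma$. Majorize the indicator function of $[1,N]$ by a Fej\'er kernel whose Fourier transform is $O(N)$ and is supported in $[-1/N,1/N]$. Poisson summation and Proposition \ref{PropPairs} give
\[
\sum_{\tau\in\cA}\Big|\sum_{M/2<m\le M}a_mm^{-i\tau}\Big|^2\ll NM^\kappa\qquad(a_m\ll1,\ M\ll T^{1/2}).
\]
The coefficients are arbitrary, so a condition $m\le x$ can be detected with additive characters. The bound therefore holds for the maximal partial sum as well, with an extra factor $\log^2(2M)$.

We may assume that $\psi$ is primitive, with modulus $q$. We may also assume that $|u|\le T$, because $L(\sigma+it,\psi)\ll1+|t|$. For $|t|\ge2\pi$ and $x=\sqrt{q|t|/(2\pi)}$, the approximate functional equation \cite{Lav} gives
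\[
L(\sigma+it,\psi)\ll\Big|\sum_{m\le x}\frac{\psi(m)}{m^{\sigma+it}}\Big|+|t|^{1/2-\sigma}\Big|\sum_{m\le x}\frac{\psi(m)}{m^{1-\sigma+it}}\Big|+1.
\]
Take $t=u+\tau$ and split both sums into dyadic blocks. In the second sum, $|t|^{1/2-\sigma}M^{\sigma-1}\ll M^{-\sigma}$, as $M\ll|t|^{1/2}$. By Minkowski's inequality, the root mean square over $\cA$ is $\ll1+\sum_{M=2^j}M^{\kappa/2-\sigma}\log(2M)\ll1$.
\end{proof}

From now on fix $q\ge1$ and put $\mathbf L(s):=(L(s,\psi))_{\psi\bmod q}$. Let $\Omega$ be the product of unit circles indexed by the primes, and let $\Omega_y$ be the product over $p\le y$. For $\omega\in\Omega$, extended multiplicatively to the integers, put
\[
\mathbf L(s;\omega):=\Big(\prod_p\big(1-\psi(p)\omega(p)p^{-s}\big)^{-1}\Big)_{\psi\bmod q}=\mathbf E_y(s;\omega)\,\mathbf F_y(s;\omega).
\]
Here $\mathbf E_y$ and $\mathbf F_y$ are the products over $p\le y$ and over $p>y$, and tuples are multiplied entrywise. For Haar-almost all $\omega$ the products converge in $H(\cD)$. We use the continuous theory in the following form; see \cite{Bag,Bag82,Gon,Ste}.

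\begin{Theorem*}[Voronin, Gonek, Bagchi]
For $\tau$ uniform in $[0,T]$, the distribution of $\mathbf L(\cdot+i\tau)$ in $H(\cD)^{\varphi(q)}$ converges weakly, as $T\to\infty$, to that of $\mathbf L(\cdot;\omega)$ under Haar measure. Moreover, $\mathbf L(\cdot+i\tau)$ visits every neighbourhood of a tuple of zero-free functions for a set of $\tau$ of positive lower density.
\end{Theorem*}

Finitely many Euler factors can be removed from this statement. This is well known; the following deduction uses the device of translated compact sets from \cite{And}.

\begin{Lemma}\label{LemSupp}
For every $y$, the support $\mathcal S\subseteq H(\cD)^{\varphi(q)}$ of $\mathbf F_y$ under Haar measure contains all zero-free tuples.
\end{Lemma}
\begin{proof}
The set $\mathcal S$ is invariant under vertical translations. The set of all $\mathbf E_y(\cdot;\omega)\mathbf g$ with $\omega\in\Omega_y$ and $\mathbf g\in\mathcal S$ is closed, and it carries the limit distribution above. So it contains every zero-free tuple.

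Let $\mathbf g$ be zero-free and let $K\subseteq\cD$ be a closed rectangle. Take a fine net $\omega_1,\dots,\omega_n$ in $\Omega_y$, and real numbers $\tau_j$ such that the sets $K+i\tau_j$ are disjoint. Runge's theorem, applied to logarithms, gives a zero-free tuple $\mathbf f$ such that $\mathbf f(s+i\tau_j)$ is close to $\mathbf E_y(s+i\tau_j;\omega_j)\mathbf g(s)$ on $K$ for every $j$.

Write $\mathbf f=\mathbf E_y(\cdot;\omega)\mathbf g_1$ with $\mathbf g_1\in\mathcal S$, and choose $\omega_j$ near $\omega$. The entries of $\mathbf E_y(\cdot;\omega_j)/\mathbf E_y(\cdot;\omega)$ are near $1$ uniformly in $\cD$. Hence $\mathbf g_1(\cdot+i\tau_j)\in\mathcal S$ is as close to $\mathbf g$ on $K$ as we wish.
\end{proof}

\begin{Proposition}\label{PropLimit}
Let $\cA_j$ be $(T_j,\delta)$-long, with $T_j\to\infty$. After passing to a subsequence, there are $y\ge q$ and a probability measure $\nu$ on $\Omega_y$ with the following property. For $\tau$ uniform in $\cA_j$, the distribution of
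\[
\big((p^{-i\tau})_{p\le y},\ \mathbf L(\cdot+i\tau)\big)\in\Omega_y\times H(\cD_\delta)^{\varphi(q)}
\]
converges weakly to that of $((\omega(p))_{p\le y},\mathbf L(\cdot;\omega))$. Here $\omega$ is distributed according to the product of $\nu$ and Haar measure on the remaining coordinates.

The support of the limit contains every pair $(\omega_0,\mathbf g)$ with $\omega_0\in\operatorname{supp}\nu$ and $\mathbf g\in H(\cD)^{\varphi(q)}$ zero-free.
\end{Proposition}
\begin{proof}
We omit the index $j$. By a diagonal argument we may assume that, for every rational $r>0$, the quantity $N\|\hbar\log r\|$ either stays bounded or tends to infinity. The $r$ of the first kind form a group $\Lambda$.

We claim that $\Lambda$ has finite rank. If $\liminf\hbar=0$, then $\Lambda=\{1\}$, because $N\hbar\to\infty$. So let $\hbar\gg1$. By Dirichlet's theorem there is an integer $1\le u\le N^{1/2}$ with $\|u\hbar\|\le N^{-1/2}$. Put $u':=u\lceil N^{1/4}\rceil$ and let $Q$ be the integer nearest to $u'\hbar$. Then $Q\to\infty$ and $Q\ll T\le N^{1/\delta}$. For $r\in\Lambda$ we have
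\[
\|Q\log r\|\le u'\|\hbar\log r\|+\|u'\hbar\|\,|\log r|\ll_rN^{-1/4}\ll Q^{-\delta/4}.
\]
Proposition \ref{PropLog} with $\lambda=\delta/5$ proves the claim.

So there is $y\ge q$ such that the elements of $\Lambda$ involve only primes $p\le y$. By compactness we may assume that the distribution of $(p^{-i\tau})_p$ converges in $\Omega$. If $r$ involves a prime $p>y$, the mean of $r^{-i\tau}$ over $\cA$ is $O(1/(N\|\hbar\log r\|))=o(1)$. Therefore the limit is the product of some $\nu$ and Haar measure.

Put $L_X(s,\psi):=\sum_m\psi(m)m^{-s}e^{-m/X}$, and define $L_X(s,\psi;\omega)$ by inserting $\omega(m)$. The latter depends continuously on $\omega$, so the asserted convergence holds with $L_X$ in place of $L$. By \cite[Theorem 3.2]{Bil}, it remains to compare $L_X$ with $L$ on both sides.

Let $K\subseteq\cD_\delta$ be compact and let $\sigma(\delta)<\sigma_1<\sigma_2:=\min_{s\in K}\sigma$. For $s\in K$, Mellin inversion and a shift of the contour give
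\[
(L_X-L)(s+i\tau,\psi)=\frac1{2\pi i}\int_{(\sigma_1)}L(z+i\tau,\psi)\Gamma(z-s)X^{z-s}\,dz+O_K(Xe^{-\tau}),
\]
where the last term comes from the possible pole. A unit interval contains $O(1+1/h)=o(N)$ terms of $\cA$. So Theorem \ref{ThmMean} yields
\[
\limsup_{j\to\infty}\frac1N\sum_{\tau\in\cA}\max_{s\in K}|(L_X-L)(s+i\tau,\psi)|\ll X^{\sigma_1-\sigma_2}.
\]

On the random side write $m=m_1m_2$, where $m_1$ is composed of primes $\le y$ and $m_2$ of primes $>y$. By orthogonality,
\[
\mathbb E\Big|\sum_mc_m\omega(m)\Big|^2\le\sum_{m_2}\Big(\sum_{m_1}|c_{m_1m_2}|\Big)^2,
\]
and the right-hand side converges for $c_m=m^{-\sigma_1}$. By dominated convergence, $L_X(s,\psi;\omega)$ and the partial Euler products have the same limit in mean square, uniformly for $\sigma\ge\sigma_1$. Cauchy's formula turns this into convergence in probability in $H(\cD_\delta)$.

The statement on the support follows from Lemma \ref{LemSupp}, since $\mathbf F_y$ is independent of the coordinates $p\le y$ and $\mathbf E_y$ is zero-free.
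\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmRiem}, \ref{ThmHurw} and \ref{ThmAll}]
Since $\cD_{5/9}=\cD$, it suffices to prove Theorem \ref{ThmAll}; the last assertion of Theorem \ref{ThmRiem} is the case $t_0=0$, $T=N^{9/5}$.

If Theorem \ref{ThmAll} fails, there are $(T_j,\delta)$-long progressions, with $T_j\to\infty$, on which the proportion of good shifts tends to $0$. We pass to the subsequence of Proposition \ref{PropLimit}. By the portmanteau theorem, we reach a contradiction once the good shifts are described by an open set that meets the support of the limit.

For $\zeta(s)$ take $q=1$. By Mergelyan's theorem, applied to $\log f$, the open set $\{g:\max_K|g-f|<\varepsilon\}$ contains the exponential of a polynomial, which is zero-free.

For $\alpha=a/q$ in lowest terms we have $q\ge3$ and
\[
\zeta(s;\alpha)=\frac{q^s}{\varphi(q)}\sum_{\psi\bmod q}\overline{\psi(a)}L(s,\psi).
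\]
So the good shifts are described by the open set of pairs $(\omega,(g_\psi))$ with
\[
\max_{s\in K}\Big|\frac{\overline{\omega(q)}q^s}{\varphi(q)}\sum_\psi\overline{\psi(a)}g_\psi(s)-f(s)\Big|<\varepsilon.
\]
Fix $\omega\in\operatorname{supp}\nu$. There are at least two characters. Let all $g_\psi$ but one be non-zero constants, one of them very large. Define the remaining one on $K$ so that the expression above vanishes. It has no zero on $K$, so it can be approximated there by the exponential of a polynomial. This gives an element of the open set that lies in the support.
\end{proof}

\section{Multidimensional case and open questions}\label{SecMulti}
Proposition \ref{PropLimit} treats all characters to one modulus at once. The argument given for $\zeta(s)$ therefore also proves the joint version.

\begin{Theorem}
Let $0<\delta<1$. For each character $\psi\bmod q$ let $(K_\psi,f_\psi,\varepsilon)^*$ be admissible, with $K_\psi\subseteq\cD_\delta$. Then there is $c>0$ such that, for all large $T$, every $(T,\delta)$-long progression $\cA$ contains at least $c\,\#\cA$ numbers $\tau$ with
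\[
\max_\psi\max_{s\in K_\psi}|L(s+i\tau,\psi)-f_\psi(s)|<\varepsilon.
\]
\end{Theorem}

\begin{Remark*}
Suppose that, along a sequence of $(T,\delta)$-long progressions, $N\|\hbar\log r\|\to\infty$ for every positive rational $r\ne1$. Then $\nu$ is Haar measure, and the limit in Proposition \ref{PropLimit} is the continuous one. In this case the proportion of good shifts converges to the continuous density, for all but countably many $\varepsilon$.
\end{Remark*}

The number of terms has to grow with $T$. Indeed, by Pa\'nkowski's theorem \cite{Pan}, for fixed $N$ there are arbitrarily large $h$ such that all $\zeta(s+ihn)$, $n\le N$, are close on $K$ to any prescribed non-zero constant.

It is natural to expect that Theorem \ref{ThmRiem} holds in all of $\cD$ with any $\delta>0$ in place of $5/9$. We do not prove this; the exponent $5/9$ comes from the constant $9/4$ in Lemmas \ref{LemSmall} and \ref{LemLarge}. Our constants $c$ and $T_0$ are ineffective. Finally, Sections \ref{SecCount} and \ref{SecLog} rely on the frequencies being logarithms of rational numbers, so Hurwitz zeta-functions with irrational parameter are not covered.

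\end{document}
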